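\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue-free regions via a Rellich identity]{Transmission eigenvalue-free regions near the real axis via a Rellich identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vodev's theorem on eigenvalue-free regions for the anisotropic interior transmission problem with damping. The analysis at the boundary is done by integration by parts, with no Dirichlet-to-Neumann map, no parametrix and no pseudo-differential operator on the boundary. At high frequencies the proof also removes the restriction $|{\rm Im}\,\lambda|\ge C_N(|\lambda|+1)^{-N}$ from the theorem.
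\end{abstract}

\maketitle

\section{Introduction}

We work in a bounded connected open set $\Omega\subset\mathbb{R}^d$, $d\ge 2$, whose boundary $\Gamma$ is of class $C^\infty$. Write $\nu$ for the inner unit normal, and fix a smooth function $\rho$ with $\Omega=\{\rho<0\}$, $\Gamma=\{\rho=0\}$ and $d\rho\neq0$ on $\Gamma$. Two positive functions $c,n\in C^\infty(\overline\Omega)$ determine a Hamiltonian and its vector field,
$$g(x,\xi)=\frac{c(x)}{n(x)}|\xi|^2,\qquad H_g=\{g,\cdot\}=\partial_\xi g\cdot\partial_x-\partial_xg\cdot\partial_\xi.$$
The $g$-geodesics are the $x$-projections of the integral curves of $H_g$ lying in $\{g=1\}$. We call $g$ {\it nontrapping} if, for some $T>0$, every $g$-geodesic issued from a point of $\Omega$ meets $\Gamma$ within time $T$, both forward and backward. As in \cite{kn:V3}, we call $\Gamma$ {\it $g$-strictly concave} if
\begin{equation}\label{eq:1.1}
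H_g^2\rho>0\quad\mbox{wherever}\quad\rho=0,\ g=1,\ H_g\rho=0.
\end{equation}

Let $c_j,n_j\in C^\infty(\overline\Omega)$, $j=1,2$, be positive, with Hamiltonians $g_j$, and let $m\in C^\infty(\overline\Omega)$ be either everywhere non-negative or everywhere non-positive. A number $\lambda\in\mathbb{C}$ is a transmission eigenvalue if the problem
\begin{equation}\label{eq:1.2}
\left\{
\begin{array}{l}
(\nabla c_1\nabla+\lambda^2n_1+i\lambda m)u_1=0\quad \mbox{in}\quad\Omega,\\
(\nabla c_2\nabla+\lambda^2n_2)u_2=0\quad \mbox{in}\quad\Omega,\\
u_1=u_2,\quad c_1\partial_\nu u_1=c_2\partial_\nu u_2 \quad\mbox{on}\quad\Gamma
\end{array}
\right.
\end{equation}
has a solution $(u_1,u_2)\neq(0,0)$ in $H^1(\Omega)\times H^1(\Omega)$. Our standing hypotheses are
\begin{equation}\label{eq:1.3}
c_1(x)\neq c_2(x)\quad\mbox{for all }x\in\Gamma,
\end{equation}
\begin{equation}\label{eq:1.4}
m(x)\neq 0\quad\mbox{for all }x\in\Gamma,
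\end{equation}
\begin{equation}\label{eq:1.5}
\mbox{$g_1$ and $g_2$ are nontrapping, and $\Gamma$ is $g_2$-strictly concave.}
\end{equation}
A stronger conclusion holds when
\begin{equation}\label{eq:1.6}
\frac{n_1}{c_1}>\frac{n_2}{c_2}\quad\mbox{and}\quad c_1<c_2\quad\mbox{on}\quad\Gamma.
\end{equation}

General background can be found in \cite{kn:CCH}. For $m\equiv0$, the discreteness of the spectrum is studied in \cite{kn:LV}, \cite{kn:NN}, eigenvalue-free regions away from the real axis in \cite{kn:V1}, \cite{kn:V2}, and Weyl asymptotics in \cite{kn:PV}. Damping pushes the eigenvalues off the real axis. In the isotropic case Robbiano \cite[Theorem 8]{kn:Ro} quantified this by an eigenvalue-free region of exponentially small width. Under (\ref{eq:1.3})--(\ref{eq:1.5}), Vodev \cite[Theorem 1.1]{kn:V3} proved that for each $N>1$ no eigenvalue satisfies
\begin{equation}\label{eq:1.7}
C_N(|\lambda|+1)^{-N}\le|{\rm Im}\,\lambda|\le C(|\lambda|+1)^{-\ell}.
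\end{equation}
Here $C_N,C>0$, the constant $C$ does not depend on $N$, and $\ell=1$ in general, while $\ell=0$ under (\ref{eq:1.6}).

Vodev's proof uses a parametrix of the two Dirichlet-to-Neumann maps in the elliptic region, commutator estimates for these maps, separate estimates in the hyperbolic and glancing regions, and an estimate near a strictly concave boundary quoted from \cite{kn:CPV}. The sequel \cite{kn:V4} treats more general geometries by the same strategy. It also shrinks the excluded set to an $O(|\lambda|^{-N})$ neighbourhood of the Dirichlet frequencies of the second equation, where the parametrix is not available. We use none of these tools, and we obtain

\begin{Theorem}\label{1.1}
Under the hypotheses (\ref{eq:1.3})--(\ref{eq:1.5}) one can find $C,\lambda_0>0$ such that no transmission eigenvalue satisfies
\begin{equation}\label{eq:1.8}
|{\rm Im}\,\lambda|\le C(|\lambda|+1)^{-1},\qquad|\lambda|\ge\lambda_0.
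\end{equation}
When (\ref{eq:1.6}) holds as well, no transmission eigenvalue satisfies
\begin{equation}\label{eq:1.9}
|{\rm Im}\,\lambda|\le C,\qquad|\lambda|\ge\lambda_0.
\end{equation}
\end{Theorem}

\noindent
{\bf Remark 1.} This contains both assertions of \cite[Theorem 1.1]{kn:V3}. Indeed, with $C_N=C(\lambda_0+1)^N$ the inequalities (\ref{eq:1.7}) force $|\lambda|\ge\lambda_0$.

\noindent
{\bf Remark 2.} That the lower bound in (\ref{eq:1.7}) is superfluous was conjectured in \cite[Remark 2]{kn:V3} and left open in \cite{kn:V4}. Theorem \ref{1.1} confirms this for large $|\lambda|$ in the setting of \cite{kn:V3}. We do not treat the wider setting of \cite{kn:V4}. Some restriction on $|\lambda|$ is necessary, since $u_1=u_2=1$ solves (\ref{eq:1.2}) with $\lambda=0$.

\smallskip
Here is the idea. Put $h=|{\rm Re}\,\lambda|^{-1}$, let $f=u_j|_\Gamma$ and $\omega=hc_j\partial_\nu u_j|_\Gamma$ be the common Cauchy data, and normalize $(f,\omega)$ in $L^2(\Gamma)$. The Rellich identity for $u_j$ has the boundary density
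\begin{equation}\label{eq:1.10}
Q_j(u_j)=c_j^{-2}|\omega|^2-|h\nabla_\Gamma f|^2+\frac{n_j}{c_j}|f|^2,
\end{equation}
where $\nabla_\Gamma$ is the tangential gradient. Near the real axis the damping makes $u_1$ small, so every weighted integral of $Q_1(u_1)$ is small. Strict concavity makes one positively weighted integral of $Q_2(u_2)$ almost non-negative. But the tangential gradient cancels in $Q_1(u_1)-Q_2(u_2)$, and (\ref{eq:1.6}) says precisely that the remaining form in $(f,\omega)$ is positive definite. This contradiction gives (\ref{eq:1.9}). For (\ref{eq:1.8}) we apply the identity to tangential derivatives of $u_j$ and cancel the normal derivative instead. We find that $f$ cannot be small, and the trace inequality for $u_1$ finishes the proof.

Several ingredients are borrowed. From \cite{kn:V3} we keep the plan of controlling $u_1$ by the damping and $u_2$ by its Cauchy data, and the use of the trace inequality. The density (\ref{eq:1.10}) also occurs there, for one equation at a time, in the proof of Lemma 2.4. Parts (a) and (b) of Theorem \ref{2.1} below correspond to that proof and to Proposition 2.2 of \cite{kn:V3}. Part (c) is a version of \cite[Theorem 3.1]{kn:V3}, itself based on \cite[Proposition 2.2]{kn:CPV}, in which the boundary term keeps its sign. We prove all three parts. The identity goes back to Rellich \cite{kn:Re} and Morawetz and Ludwig \cite{kn:ML}. Moiola and Spence \cite{kn:MS} compared its boundary terms on the two sides of a star-shaped interface to get resonance-free strips without microlocal analysis, and multipliers were used for the discreteness of transmission eigenvalues in \cite{kn:NN}. Our weight $e^{K\rho}$ is the usual convexification from Carleman estimates. The proof of part (b), our only microlocal step, is the standard argument with defect measures (compare \cite{kn:B} and \cite[Chapter 5]{kn:Z}), applied to functions supported away from $\Gamma$.

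Section 2 deals with a single equation, Section 3 applies the estimates to solutions of (\ref{eq:1.2}), and Section 4 carries out the two cancellations. We quote only textbook facts: the existence of defect measures, the basic symbol calculus on $\mathbb{R}^d$, and regularity for the Dirichlet and Neumann Laplacians.

\section{A priori estimates for a single equation}

Let $0<h\le1$. We denote the norms of $L^2(\Omega)$ and $L^2(\Gamma)$ by $\|\cdot\|$ and $\|\cdot\|_\Gamma$, and put $\|u\|_k^2=\sum_{|\alpha|\le k}\|(h\partial_x)^\alpha u\|^2$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $\Omega$, the coefficients and fixed auxiliary functions, but never on $h$, $\lambda$ or the function being estimated. With $c,n,g$ as in the introduction, set
$$P=h^2\nabla c\nabla+n,\qquad B(u)=\|u\|_\Gamma^2+\|h\partial_\nu u\|_\Gamma^2,$$
$$Q(u)=|h\partial_\nu u|^2-|h\nabla_\Gamma u|^2+\frac nc|u|^2\quad\mbox{on}\quad\Gamma.$$
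Green's formula $\int_\Omega c|h\nabla u|^2=\int_\Omega(nu-Pu)\overline u-h^2\int_\Gamma c\,\overline u\,\partial_\nu u$ shows that
\begin{equation}\label{eq:2.1}
\|u\|_1^2\lesssim\|u\|^2+\|Pu\|^2+hB(u).
\end{equation}

\begin{Theorem}\label{2.1}
The following hold for all small $h$ and all $u\in C^\infty(\overline\Omega)$.

{\rm (a)} For each real $\psi\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:2.2}
\Big|\int_\Gamma\psi\,Q(u)\Big|\lesssim\|u\|_1^2+h^{-2}\|Pu\|^2.
\end{equation}

{\rm (b)} If $g$ is nontrapping and $U$ is an open neighbourhood of $\Gamma$ in $\overline\Omega$, then
\begin{equation}\label{eq:2.3}
\|u\|\lesssim\|u\|_{L^2(U)}+h^{-1}\|Pu\|.
\end{equation}

{\rm (c)} If $g$ is nontrapping and $\Gamma$ is $g$-strictly concave, there are a strictly positive $\psi_0\in C^\infty(\Gamma)$ and a constant $C_0$, independent of $h$ and $u$, such that
\begin{equation}\label{eq:2.4}
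\|u\|_1^2\le\int_\Gamma\psi_0\,Q(u)+C_0\left(h^{-2}\|Pu\|^2+hB(u)\right).
\end{equation}
\end{Theorem}

Parts (a) and (c) come from the same identity. Put $\gamma=c/n$. For a smooth real vector field $X=\sum X_k\partial_k$ on $\overline\Omega$ consider the quadratic form
$$q(x,\xi)=H_g(X\cdot\xi)=2\gamma\sum_{i,k}(\partial_iX_k)\xi_i\xi_k-(X\gamma)|\xi|^2.$$
For complex $\xi$ we let $q(x,\xi)=q(x,{\rm Re}\,\xi)+q(x,{\rm Im}\,\xi)$, and likewise for $g$.

\begin{lemma}\label{2.2}
Suppose that $cX=-\psi\nu$ on $\Gamma$, and let $b,\kappa\in C^\infty(\overline\Omega)$ be real functions with $b+\kappa=n^{-1}{\rm div}(nX)$. Put $Mu=2Xu+bu$. Then
\begin{equation}\label{eq:2.5}
\int_\Gamma\psi\,Q(u)=\int_\Omega n\left((q-\kappa g)(x,h\nabla u)+\kappa|u|^2\right)+R,
\end{equation}
where
$$R={\rm Re}\int_\Omega\left(Pu\,\overline{Mu}+h^2c\,\overline u\,\nabla b\cdot\nabla u\right)+h^2\,{\rm Re}\int_\Gamma cb\,\overline u\,\partial_\nu u.$$
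\end{lemma}

{\it Proof.} Set $W=|u|^2-\gamma|h\nabla u|^2$, $J_1=h^2c\,{\rm Re}(\overline{Mu}\,\nabla u)$ and $J_2=nWX$. By the product rule,
\begin{align*}
{\rm div}\,J_1={}&{\rm Re}\left(Pu\,\overline{Mu}+h^2c\,\overline u\,\nabla b\cdot\nabla u\right)-nX(|u|^2)+cX(|h\nabla u|^2)\\
&+2h^2c\,{\rm Re}\sum_{i,k}(\partial_iX_k)\,\partial_iu\,\partial_k\overline u-nbW,\\
{\rm div}\,J_2={}&nX(|u|^2)-cX(|h\nabla u|^2)-n(X\gamma)|h\nabla u|^2+n(b+\kappa)W.
\end{align*}
The sum is the first term of ${\rm div}\,J_1$ plus $nq(x,h\nabla u)+n\kappa W$. On $\Gamma$ we have $cXu=-\psi\partial_\nu u$, so
\begin{align*}
-\nu\cdot(J_1+J_2)&=2\psi|h\partial_\nu u|^2+\psi\gamma^{-1}W-h^2cb\,{\rm Re}(\overline u\,\partial_\nu u)\\
&=\psi\,Q(u)-h^2cb\,{\rm Re}(\overline u\,\partial_\nu u).
\end{align*}
The divergence theorem gives (\ref{eq:2.5}).
\eproof

{\it Proof of Theorem \ref{2.1}.} (a) Apply the lemma with $b=0$ and any $X$ such that $cX=-\psi\nu$ on $\Gamma$. The integral over $\Omega$ in (\ref{eq:2.5}) is $O(\|u\|_1^2)$, and $|R|\lesssim h^{-1}\|Pu\|\|u\|_1$.

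(b) If the estimate fails, there are a sequence $h\to0$ and functions $u=u_h$ with $\|u\|=1$, $\|u\|_{L^2(U)}=o(1)$ and $\|Pu\|=o(h)$. Take $\phi\in C_0^\infty(\Omega)$ equal to $1$ near $\overline\Omega\setminus U$, and a real $\zeta\in C_0^\infty(\Omega\cap U)$ equal to $1$ on ${\rm supp}\,\nabla\phi$. Integrating $Pu$ against $\zeta^2\overline u$ gives $\|\zeta h\nabla u\|\lesssim\|u\|_{L^2(U)}+\|Pu\|=o(1)$, whence $\|[P,\phi]u\|=o(h)$. Thus $w=\phi u$ satisfies
$$\|w\|\to1,\qquad\|Pw\|=o(h),\qquad\|h\nabla w\|=O(1),$$
the last by (\ref{eq:2.1}). Extend $w$ by zero, and extend $c,n$ to real functions in $C_0^\infty(\mathbb{R}^d)$.

Since $w$ is bounded in $L^2(\mathbb{R}^d)$, there is a non-negative Radon measure $\mu$ on $T^*\mathbb{R}^d$ such that, along a subsequence,
$$\langle a(x,hD)w,w\rangle\to\int a\,d\mu\quad\mbox{for all }a\in C_0^\infty(T^*\mathbb{R}^d)$$
(see \cite[Theorem 5.2]{kn:Z}). Let $p=n-c|\xi|^2$ and $A=a(x,hD)$. Modulo $O(h)$ in operator norm, $AP$ and $ih^{-1}[P,A]$ are the quantizations of $ap$ and $H_pa$ (see \cite[Chapter 4]{kn:Z}). As $P$ is symmetric and $\|Pw\|=o(h)$, we obtain
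$$\int ap\,d\mu=0,\qquad\int H_pa\,d\mu=0.$$
So ${\rm supp}\,\mu$ is a compact subset of $\{x\in{\rm supp}\,\phi,\ g=1\}$, invariant under the flow of $H_p$. On this set $H_p=-nH_g$. A point of ${\rm supp}\,\mu$ would therefore give a $g$-geodesic that never leaves ${\rm supp}\,\phi$. Since $g$ is nontrapping, $\mu=0$.

Now take $a=\phi_1(x)\chi(\xi/L)$, where $\phi_1,\chi\in C_0^\infty(\mathbb{R}^d;[0,1])$ equal $1$ on ${\rm supp}\,\phi$ and on the unit ball, respectively. By Plancherel's theorem,
$$\langle a(x,hD)w,w\rangle\ge\|w\|^2-L^{-2}\|h\nabla w\|^2\ge1/2$$
for a large fixed $L$ and small $h$. This contradicts $\mu=0$.

(c) By (\ref{eq:1.1}) and compactness, $H_g^2\rho+K(H_g\rho)^2$ is positive on $\{\rho=0,\ g=1\}$ for some $K>0$. This function is a quadratic form in $\xi$, so there are $\delta,\varepsilon>0$ with
$$H_g^2\rho+K(H_g\rho)^2\ge\varepsilon g\quad\mbox{for}\quad-\delta\le\rho(x)\le0,\ \xi\in\mathbb{R}^d.$$
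Let $\beta(s)=e^{Ks}\eta(s)$, where $\eta$ is smooth and non-decreasing, $\eta=0$ for $s\le-\delta$ and $\eta=1$ for $s\ge-\delta/2$. Then $\beta'\ge K\beta\ge0$. In Lemma \ref{2.2} choose
$$X=2\gamma\beta(\rho)\nabla\rho,\qquad\kappa=\varepsilon\beta(\rho).$$
The corresponding weight $\psi=2c\gamma|\nabla\rho|$ is strictly positive on $\Gamma$. Since $X\cdot\xi=\beta(\rho)H_g\rho$, we have, for all $x\in\overline\Omega$,
$$q=\beta'(\rho)(H_g\rho)^2+\beta(\rho)H_g^2\rho\ge\kappa g.$$
Hence (\ref{eq:2.5}) yields $\int_\Omega n\kappa|u|^2\le\int_\Gamma\psi\,Q(u)+|R|$, where
$$|R|\lesssim h^{-1}\|Pu\|\|u\|_1+h\|u\|_1^2+hB(u).$$
The function $\kappa\ge0$ has a positive lower bound on $U=\{-\delta/2<\rho\le0\}$. Combining this with (\ref{eq:2.1}) and (\ref{eq:2.3}), we find constants $C_1,C_2>0$ such that
$$\|u\|_1^2\le C_1\int_\Gamma\psi\,Q(u)+C_2\left(|R|+h^{-2}\|Pu\|^2+hB(u)\right).$$
For small $h$ we have $C_2|R|\le\frac12\|u\|_1^2+O(h^{-2}\|Pu\|^2+hB(u))$, and (\ref{eq:2.4}) follows with $\psi_0=2C_1\psi$.
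\eproof

\section{A priori estimates for the transmission problem}

From now on (\ref{eq:1.3})--(\ref{eq:1.5}) are in force, $(u_1,u_2)$ solves (\ref{eq:1.2}), and the numbers
$$h=|{\rm Re}\,\lambda|^{-1},\qquad\theta=|{\rm Im}\,\lambda|$$
are at most $\varepsilon_0$. The constant $\varepsilon_0\in(0,1]$ depends only on $\Omega$ and the coefficients, and will be decreased finitely many times. Let $P_j,Q_j$ be the objects of Section 2 built from $c_j,n_j$, and let $\psi_0$ be the weight in (\ref{eq:2.4}) for $P_2$. The two equations read
\begin{equation}\label{eq:3.1}
h^{-1}P_1u_1=(zn_1-ih\lambda m)u_1,\qquad h^{-1}P_2u_2=zn_2u_2,
\end{equation}
where $z=h^{-1}(1-h^2\lambda^2)$. Note that $|z|\le3\theta$ and $|h\lambda|\le2$. With $f,\omega$ as in (\ref{eq:1.10}), put
$$E=\|f\|_\Gamma^2+\|\omega\|_\Gamma^2.$$
This quantity is comparable to both $B(u_1)$ and $B(u_2)$.

\begin{Theorem}\label{3.1}
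The functions $u_1,u_2$ are smooth in $\overline\Omega$ and satisfy
\begin{equation}\label{eq:3.2}
\|u_1\|_2^2+\|u_2\|_2^2\lesssim E,
\end{equation}
\begin{equation}\label{eq:3.3}
\|u_1\|^2\lesssim\theta E,\qquad\|u_1\|_1^2\lesssim(\theta+h)E.
\end{equation}
Moreover, for each real $\psi\in C^\infty(\Gamma)$,
\begin{equation}\label{eq:3.4}
\Big|\int_\Gamma\psi\,Q_1(u_1)\Big|\lesssim(\theta+h)E,\qquad-\int_\Gamma\psi_0\,Q_2(u_2)\lesssim hE.
\end{equation}
\end{Theorem}

We start with the regularity, which reflects the well-known ellipticity of the problem under (\ref{eq:1.3}).

\begin{lemma}\label{3.2}
We have $u_1,u_2\in C^\infty(\overline\Omega)$ and $\|u_1\|_2+\|u_2\|_2\lesssim\|u_1\|_1+\|u_2\|_1$.
\end{lemma}

{\it Proof.} In this proof $H^k=H^k(\Omega)$ carries its usual norm, without $h$. We use the following classical fact \cite[Theorems 4.16 and 4.18]{kn:M}. Let $k\ge0$, $w\in H^1$ and $\Delta w\in H^k$. Suppose that either $w|_\Gamma=0$ (in which case put $G=0$), or $\partial_\nu w=G|_\Gamma$ with $G\in H^{k+1}$. Then $w\in H^{k+2}$ and
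$$\|w\|_{H^{k+2}}\lesssim\|\Delta w\|_{H^k}+\|w\|_{H^1}+\|G\|_{H^{k+1}}.$$

By (\ref{eq:1.3}) there is $\phi\in C_0^\infty(\Omega)$ equal to $1$ near $\{c_1=c_2\}$. The functions $w_0=\phi u_1$ and $w_1=u_1-u_2$ vanish on $\Gamma$, while $w_2=c_1u_1-c_2u_2$ satisfies $\partial_\nu w_2=(\partial_\nu c_1)u_1-(\partial_\nu c_2)u_2$. They determine the solution:
$$u_1=w_0+\frac{1-\phi}{c_1-c_2}(w_2-c_2w_1),\qquad u_2=u_1-w_1.$$
Put $S_k=\|u_1\|_{H^k}+\|u_2\|_{H^k}$. If $S_{k+1}<\infty$, the equations give $\|\Delta w_i\|_{H^k}\lesssim S_{k+1}+h^{-2}S_k$ for $i=0,1,2$. Therefore
$$S_{k+2}\lesssim S_{k+1}+h^{-2}S_k.$$
Smoothness follows by induction, and the case $k=0$ gives the estimate.
\eproof

{\it Proof of Theorem \ref{3.1}.} By (\ref{eq:3.1}), $h^{-1}\|P_2u_2\|\lesssim\theta\|u_2\|$. For small $\varepsilon_0$ the estimate (\ref{eq:2.4}) thus becomes
$$\frac12\|u_2\|_1^2\le\int_\Gamma\psi_0\,Q_2(u_2)+O(hE).$$
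This proves the second bound in (\ref{eq:3.4}). Dropping the negative term in (\ref{eq:1.10}), we also get
\begin{equation}\label{eq:3.5}
\|u_2\|_1^2\lesssim E.
\end{equation}

Next, integrate the $j$-th equation of (\ref{eq:1.2}) against $\overline{u_j}$. The boundary terms for $j=1,2$ coincide. Subtracting, taking imaginary parts and dividing by ${\rm Re}\,\lambda$, we find
$$\int_\Omega m|u_1|^2=2\,{\rm Im}\,\lambda\int_\Omega\left(n_2|u_2|^2-n_1|u_1|^2\right).$$
The function $m$ has one sign, and by (\ref{eq:1.4}) its modulus has a positive lower bound on a neighbourhood $U$ of $\Gamma$. So (\ref{eq:2.3}) and (\ref{eq:3.1}) give
$$\|u_1\|^2\lesssim\int_\Omega|m||u_1|^2+\theta^2\|u_1\|^2\lesssim\theta\left(\|u_1\|^2+\|u_2\|^2\right).$$
For small $\varepsilon_0$ this and (\ref{eq:3.5}) yield $\|u_1\|^2\lesssim\theta E$. Since $h^{-1}\|P_1u_1\|\lesssim\|u_1\|$, the second bound in (\ref{eq:3.3}) now follows from (\ref{eq:2.1}), and then the first bound in (\ref{eq:3.4}) from (\ref{eq:2.2}). Finally, (\ref{eq:3.2}) results from Lemma \ref{3.2}, (\ref{eq:3.3}) and (\ref{eq:3.5}).
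\eproof

\section{Proof of Theorem 1.1}

Let $\lambda$ be a transmission eigenvalue with $h,\theta\le\varepsilon_0$, and let $(u_1,u_2)$ be a non-zero solution. Then $E>0$ by (\ref{eq:3.2}), and we normalize so that $E=1$.

Suppose first that (\ref{eq:1.6}) holds. By (\ref{eq:1.10}),
$$Q_1(u_1)-Q_2(u_2)=\Big(\frac1{c_1^2}-\frac1{c_2^2}\Big)|\omega|^2+\Big(\frac{n_1}{c_1}-\frac{n_2}{c_2}\Big)|f|^2,$$
and both coefficients are strictly positive on $\Gamma$. Hence (\ref{eq:3.4}) gives
$$1\lesssim\int_\Gamma\psi_0\left(Q_1(u_1)-Q_2(u_2)\right)\lesssim\theta+h,$$
which is impossible for small $\varepsilon_0$. So the region (\ref{eq:1.9}) contains no eigenvalue if $C\le\varepsilon_0$ and $\lambda_0=\varepsilon_0^{-1}+1$.

We now drop (\ref{eq:1.6}). The first bound in (\ref{eq:3.4}), with $\psi=1$, says that
$$\|h\nabla_\Gamma f\|_\Gamma^2=\int_\Gamma\Big(c_1^{-2}|\omega|^2+\frac{n_1}{c_1}|f|^2\Big)+O(\theta+h).$$
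For small $\varepsilon_0$ it follows that
\begin{equation}\label{eq:4.1}
1\lesssim\|h\nabla_\Gamma f\|_\Gamma\lesssim1.
\end{equation}

\begin{lemma}\label{4.1}
The normalized solution satisfies $\|f\|_\Gamma\gtrsim1$.
\end{lemma}

{\it Proof.} Let $Z$ be a smooth real vector field on $\Gamma$. Identify a collar of $\Gamma$ with a product by $(t,y)\mapsto y+t\nu(y)$, let $Z$ act in the variable $y$, and cut it off away from $t=0$. This extends $Z$ to $\overline\Omega$ in such a way that $\partial_\nu Z=Z\partial_\nu$ on $\Gamma$.

Put $v_j=hZu_j$. We have $h^{-1}P_jv_j=ZP_ju_j+[P_j,Z]u_j$, and $[P_j,Z]$ is a differential operator of order at most two in $h\partial_x$ with uniformly bounded coefficients. By (\ref{eq:3.1}) and (\ref{eq:3.2}),
$$\|v_j\|_1+h^{-1}\|P_jv_j\|\lesssim\|u_j\|_2\lesssim1.$$
Let $\sigma=c_1^2-c_2^2$. Then (\ref{eq:2.2}) gives
\begin{equation}\label{eq:4.2}
\int_\Gamma\sigma c_j^2\,Q_j(v_j)=O(1),\qquad j=1,2.
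\end{equation}

Both $v_1$ and $v_2$ have the trace $F=hZf$, and $\|F\|_\Gamma\lesssim1$ by (\ref{eq:4.1}). Also $hc_j\partial_\nu v_j=hZ\omega-ha_j\omega$ on $\Gamma$, with $a_j=Z\log c_j$. Consequently
$$c_j^2\,Q_j(v_j)=|hZ\omega|^2-c_j^2|h\nabla_\Gamma F|^2+r_j,$$
$$r_j=c_jn_j|F|^2+h^2a_j^2|\omega|^2-h^2a_jZ(|\omega|^2).$$
Integrating the last term by parts on the closed manifold $\Gamma$, we see that $\int_\Gamma\sigma r_j=O(1)$. When we subtract the two relations (\ref{eq:4.2}), the term $|hZ\omega|^2$ cancels and we are left with
$$\int_\Gamma\sigma^2|h\nabla_\Gamma F|^2=O(1).$$
By (\ref{eq:1.3}) this means $\|h\nabla_\Gamma F\|_\Gamma\lesssim1$. One more integration by parts gives
$$\|hZf\|_\Gamma^2=-\int_\Gamma f\left(hZ\overline F+h({\rm div}_\Gamma Z)\overline F\right)\lesssim\|f\|_\Gamma.$$
Take for $Z$ the tangential parts of $\partial_1,\dots,\partial_d$ and add up. The result is $\|h\nabla_\Gamma f\|_\Gamma^2\lesssim\|f\|_\Gamma$, and (\ref{eq:4.1}) completes the proof.
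\eproof

Let $Y$ be a smooth vector field on $\overline\Omega$ equal to $-\nu$ on $\Gamma$. By Lemma \ref{4.1} and (\ref{eq:3.3}),
$$h\lesssim h\|f\|_\Gamma^2=h\int_\Omega{\rm div}(|u_1|^2Y)\lesssim\|u_1\|\|u_1\|_1\lesssim\sqrt{\theta(\theta+h)}.$$
Hence $\theta\ge C_3h$ for some constant $C_3>0$. Thus every eigenvalue with $h,\theta\le\varepsilon_0$ satisfies $|{\rm Im}\,\lambda|>C_3(|\lambda|+1)^{-1}$. The region (\ref{eq:1.8}) with $C=\min(\varepsilon_0,C_3)$ and $\lambda_0=\varepsilon_0^{-1}+1$ therefore contains no eigenvalue, and Theorem \ref{1.1} is proved.
\eproof

\begin{thebibliography}{99}

\bibitem{kn:B} {\sc N. Burq}, {\em Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002), no. 5, 221--241.

\bibitem{kn:CCH} {\sc F. Cakoni, D. Colton and H. Haddar}, {\em Transmission eigenvalues}, Notices Amer. Math. Soc. {\bf 68} (2021), 1499--1510.

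\bibitem{kn:CPV} {\sc F. Cardoso, G. Popov and G. Vodev}, {\em Distribution of resonances and local energy decay in the transmission problem. II}, Math. Res. Lett. {\bf 6} (1999), 377--396.

\bibitem{kn:LV} {\sc E. Lakshtanov and B. Vainberg}, {\em Ellipticity in the interior transmission problem in anisotropic media}, SIAM J. Math. Anal. {\bf 44} (2012), 1165--1174.

\bibitem{kn:M} {\sc W. McLean}, {\em Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{kn:MS} {\sc A. Moiola and E. A. Spence}, {\em Acoustic transmission problems: wavenumber-explicit bounds and resonance-free regions}, Math. Models Methods Appl. Sci. {\bf 29} (2019), 317--354.

\bibitem{kn:ML} {\sc C. S. Morawetz and D. Ludwig}, {\em An inequality for the reduced wave operator and the justification of geometrical optics}, Comm. Pure Appl. Math. {\bf 21} (1968), 187--203.

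\bibitem{kn:NN} {\sc H-M. Nguyen and Q-H. Nguyen}, {\em Discreteness of interior transmission eigenvalues revisited}, Calc. Var. Partial Differential Equations {\bf 56} (2017), Paper No. 51.

\bibitem{kn:PV} {\sc V. Petkov and G. Vodev}, {\em Asymptotics of the number of the interior transmission eigenvalues}, J. Spectr. Theory {\bf 7} (2017), 1--31.

\bibitem{kn:Re} {\sc F. Rellich}, {\em Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. {\bf 46} (1940), 635--636.

\bibitem{kn:Ro} {\sc L. Robbiano}, {\em Spectral analysis of interior transmission eigenvalues}, Inverse Problems {\bf 29} (2013), 104001.

\bibitem{kn:V1} {\sc G. Vodev}, {\em Transmission eigenvalue-free regions}, Comm. Math. Phys. {\bf 336} (2015), 1141--1166.

\bibitem{kn:V2} {\sc G. Vodev}, {\em High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues}, Anal. PDE {\bf 11} (2018), 213--236.

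\bibitem{kn:V3} {\sc G. Vodev}, {\em Transmission eigenvalue-free regions near the real axis in the anisotropic case}, arXiv:2310.14678; published as {\em Transmission eigenvalue-free regions near the real axis}, Pure Appl. Anal. {\bf 6} (2024), 611--632. Statement numbers refer to the arXiv version.

\bibitem{kn:V4} {\sc G. Vodev}, {\em Transmission eigenvalue-free regions near the real axis. II}, arXiv:2410.23713.

\bibitem{kn:Z} {\sc M. Zworski}, {\em Semiclassical analysis}, Graduate Studies in Mathematics {\bf 138}, Amer. Math. Soc., 2012.

\end{thebibliography}
\end{document}
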